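\documentclass[12pt,fleqn]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\M}{{\mathcal M}}
\newcommand{\U}{{\mathcal U}}
\newcommand{\R}{\mathbb R}
\newcommand{\norm}[2][]{\left\|#2\right\|_{#1}}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{\bf On the First $N+1$ Minimax Levels of the Scalar Field Equation and Nodal Solutions\thanks{{\em MSC2020:} Primary 35J61, 35J20, Secondary 47J10, 58E05
\newline \indent\; {\em Key Words and Phrases:} Scalar field equation, minimax levels, nodal solutions, \L ojasiewicz inequality, quantitative Sard theorem}}
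\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Perera and Tintarev gave conditions under which the second minimax level $\lambda_2$ of the scalar field equation in $\R^N$ is an eigenvalue. Under their hypotheses for a positive operator, we show that each of $\lambda_2,\dots,\lambda_{N+1}$ is an eigenvalue with a nodal eigenfunction, although the Palais-Smale condition may fail at these levels. Their smallness hypothesis is not needed for $\lambda_2$ and $\lambda_3$, for even powers, or for generic potentials. Assuming only that $V \le V^\infty - c\, e^{-a|x|}$ near infinity with $a < \sqrt{V^\infty}$, we prove that each of these levels is an eigenvalue or a limit of eigenvalues, and that there are at least $N+1$ pairs of solutions. The threshold $\sqrt{V^\infty}$ is optimal.
\end{abstract}

\section{Introduction}

This paper concerns the nonlinear eigenvalue problem
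\begin{equation} \label{eq}
- \Delta u + V(x)\, u = \lambda\, |u|^{p-2}\, u, \quad u \in H^1(\R^N).
\end{equation}
Throughout, $N \ge 2$, $2 < p < 2^\ast$, where $2^\ast$ is the critical Sobolev exponent, and $V \in L^\infty(\R^N)$ has a limit
\begin{equation} \label{lim}
V^\infty := \lim_{|x| \to \infty} V(x) > 0.
\end{equation}
We put $W = V^\infty - V$ and $q = p/(p-2)$, and $|\cdot|_r$ is the norm of $L^r(\R^N)$. With
\[
I(u) = \int_{\R^N} |u|^p, \quad J(u) = \int_{\R^N} |\nabla u|^2 + V(x)\, u^2, \quad \M = \{u \in H^1(\R^N) : I(u) = 1\},
\]
a function $u \in \M$ solves \eqref{eq} exactly when it is a critical point of $J|_\M$ and $\lambda = J(u)$. The natural candidates for eigenvalues are the minimax levels
\[
\lambda_m := \inf_{\gamma \in \Gamma_m}\, \max_{u \in \gamma(S^{m-1})} J(u), \quad m \ge 1,
\]
where $\Gamma_m$ consists of the odd continuous maps $S^{m-1} \to \M$. A superscript $\infty$ will refer to the problem with the constant potential $V^\infty$.

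The level $\lambda_1 = \inf_\M J$ is attained when $\lambda_1 < \lambda_1^\infty$ (see Lions \cite{Li}), while $\lambda_2^\infty = 2^{1/q}\, \lambda_1^\infty$ is not an eigenvalue of the problem at infinity. Perera and Tintarev \cite{PT} proved that $\lambda_2$ is an eigenvalue of \eqref{eq} if $W(x) \ge c_0\, e^{-a|x|}$ on $\R^N$, with $a$ below a decay rate $a_0 \le \sqrt{V^\infty}$ of the ground state, and if either $\lambda_1 \le 0$ or
\begin{equation} \label{small}
|W|_q < \big(2^{1/q} - 1\big)\, \lambda_1^\infty.
\end{equation}
In \cite{PT2} they found a nodal, that is, sign-changing, eigenfunction at this level when $V \ge 0$ and \eqref{small} holds. For least energy solutions in the indefinite case, \'Ev\'equoz and Weth \cite{EW} allow larger values of $a$.

Much less is known for $m \ge 3$. Every eigenvalue $\mu > 0$ produces a level $(\mu^q + (\lambda_1^\infty)^q)^{1/q}$ at which the Palais-Smale condition fails. The results on $\lambda_2$ work by placing it below all such levels, and one cannot expect to do this for the higher ones. Whether the criterion for $\lambda_2$ has a counterpart for higher levels is the last of the open questions in \cite{PT}. Clapp and Weth \cite{CW} obtained $N/2+1$ pairs of solutions under a similar lower bound on $W$, without identifying their levels. Perera \cite{Pe} obtained $N-1$ pairs for $N \ge 3$, assuming \eqref{small} and the lower bound with $a < 2\sqrt{V^\infty}$. He also showed that at least $N-1$ of the first $N$ levels defined by the genus are eigenvalues, provided that no eigenvalue in $(\lambda_1,\lambda_1^\infty)$ has a positive eigenfunction and there are only finitely many eigenfunctions below $\lambda_2^\infty$. Cerami, Devillanova, and Solimini \cite{CDS} obtained infinitely many solutions under conditions on the radial and tangential derivatives of $V$.

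Let $n \ge 0$ be the number of nonpositive eigenvalues of $-\Delta + V$, counted with multiplicity. A solution $u$ of \eqref{eq} is nondegenerate if $-\Delta + V - (p-1)\, \lambda\, |u|^{p-2}$ has trivial kernel in $H^1(\R^N)$. Our main result is as follows.

\begin{theorem} \label{T1}
Let $V \in L^\infty(\R^N)$ satisfy \eqref{lim}, let $p \in (2,2^\ast)$, and suppose that
\begin{equation} \label{decay}
W(x) \ge c_0\, e^{-a|x|} \quad \text{for all sufficiently large } |x|,
\end{equation}
where $c_0 > 0$ and $0 < a < \sqrt{V^\infty}$. Then $\lambda_{n+N+1} < \lambda_2^\infty$. Moreover, the following hold for every $m \ge 2$ with $\lambda_m < \lambda_2^\infty$, and in particular for $m = 2,\dots,n+N+1$.
\begin{enumerate}
\item Equation \eqref{eq} has a nodal solution on $\M$ for $\lambda = \lambda_m$ in each of these cases:
\begin{enumerate}
\item $m \le \max \{3,n+2\}$;
\item $\lambda_2 \ge \lambda_1^\infty$, which holds under \eqref{small};
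\item $p$ is an even integer;
\item all nodal solutions on $\M$ with $0 < \lambda < \lambda_1^\infty$ are nondegenerate.
\end{enumerate}
\item With no further assumption, \eqref{eq} has nodal solutions on $\M$ either for $\lambda = \lambda_m$ or for a sequence of values of $\lambda$ that decreases strictly to $\lambda_m$.
\end{enumerate}
\end{theorem}

Case (a) contains the existence theorems of \cite{PT,PT2} and adds the level $\lambda_3$. Case (b) shows that the hypotheses of \cite[Theorem 1.1(i)]{PT} make all of the first $N+1$ levels critical. Case (c) covers the cubic equation in $\R^2$ and $\R^3$ with wells of any depth, and (d) holds for generic $V$ (see Remark \ref{generic}). No symmetry, monotonicity, or regularity of $W$ is required, and $W$ may tend to zero arbitrarily slowly. We have not been able to exclude the second alternative in (ii) for every $V$, but it does not affect the count of solutions.

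\begin{theorem} \label{T2}
If \eqref{lim} and \eqref{decay} hold, then \eqref{eq} has at least $N+1$ pairs of solutions on $\M$ with $0 < \lambda < \lambda_2^\infty$, and at least $N$ of these pairs are nodal.
\end{theorem}

After rescaling, these are distinct pairs of solutions of \eqref{eq} with $\lambda = 1$. Our last result shows that the threshold for $a$ is optimal, which confirms the expectation in \cite{PT} that the exponential term cannot be dropped. It also shows that in general only $N+1$ levels lie below $\lambda_2^\infty$.

\begin{theorem} \label{T3}
Let $p \in (2,2^\ast)$.
\begin{enumerate}
\item If $W(x) = \eps\, e^{-a|x|}$ with $a > \sqrt{V^\infty}$ and $\eps > 0$ sufficiently small, then \eqref{eq} has no solution on $\M$ for $\lambda = \lambda_2$.
\item If $|W|_q$ is sufficiently small, then $\lambda_{N+2} > \lambda_2^\infty$.
\end{enumerate}
\end{theorem}

\section{Preliminaries}

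By a dilation we may take $V^\infty = 1$. We write $\Lambda = \lambda_1^\infty$ and $u^\pm = \max\{\pm u,0\}$, and use $\norm{\cdot}$ both for the norm $\sqrt{J^\infty}$ of $H^1 = H^1(\R^N)$ and for the dual norm. Let
\[
\Phi(u) = \frac12\, J(u) - \frac1p\, I(u), \qquad E(u) = \frac{J(u)}{|u|_p^2}.
\]
For $v \in \M$ with $J(v) > 0$ put $\bar v = J(v)^{1/(p-2)}\, v$. Then $I(\bar v) = J(v)^q = 2q\, \Phi(\bar v)$, and $v$ is critical for $J|_\M$ if and only if $\Phi'(\bar v) = 0$.

We recall some facts about $\Phi^\infty$ (see \cite{GNN,Kw,We} and \cite[Section 2]{PT}). Its positive critical points are the translates $U_y = U(\cdot - y)$ of one radial, strictly decreasing function $U$, with $I(U) = \Lambda^q$ and $U + |\nabla U| \le C e^{-|x|}$. Its nodal critical points have $I > 2\Lambda^q$. The operator $L = -\Delta + 1 - (p-1)\, U^{p-2}$ has kernel spanned by $\partial_1 U,\dots,\partial_N U$. Its quadratic form is nonnegative on $\{\phi : \int U^{p-1} \phi = 0\}$, and vanishes there only on that kernel.

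Until the proof of Theorem \ref{T3} we assume \eqref{decay} and fix $b \in (a,1)$. We use \eqref{decay} only through its consequence
\begin{equation} \label{avg}
\int_{\R^N} W\, U_y^2 \ge c\, e^{-a|y|} \quad \text{for large } |y|.
\end{equation}
In particular $\lambda_1 < \Lambda$, so $\lambda_1$ is attained at some $w_1 > 0$.

Let $K_\lambda$ be the set of critical points of $J|_\M$ at the level $\lambda$. Let
\[
S_\lambda = \{u \in H^1 : \Phi'(u) = 0,\ I(u) = \lambda^q - \Lambda^q\} \quad \text{if } \lambda \ge \Lambda,
\]
and $S_\lambda = \emptyset$ otherwise. Sublevel sets of $J|_\M$ are bounded, and the decomposition of Benci and Cerami \cite{BC} (see \cite[Section 2]{PT}) takes the following form below $\lambda_2^\infty$, where there is room for only one escaping profile.

\begin{lemma} \label{PS}
Let $v_k$ be a Palais-Smale sequence of $J|_\M$ at a level $\lambda < \lambda_2^\infty$. Along a subsequence, either $v_k$ converges, or $\lambda \ge \Lambda$ and
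\[
\bar v_k = u_0 \pm U_{y_k} + o(1) \ \text{ in } H^1, \qquad u_0 \in S_\lambda, \quad |y_k| \to \infty.
\]
In particular, $K_\mu$ is compact for $\mu < \Lambda$, and hence $S_\lambda$ is compact.
\end{lemma}

Next we bound the levels from above. The construction extends the two-bump family of \cite{PT,Pe} by one dimension.

\begin{lemma} \label{upper}
Let $0 \le \varrho \in L^q \cap L^\infty$ vanish at infinity, and let $-\Delta + V - \varrho$ have $l$ nonpositive eigenvalues. Then
\[
\lambda_{l+1} < \big(|\varrho|_q^q + \Lambda^q\big)^{1/q}, \qquad \lambda_{l+N+1} < \big(|\varrho|_q^q + 2\Lambda^q\big)^{1/q}.
\]
\end{lemma}

\begin{proof}
If $f_1,\dots,f_j$ have disjoint supports and $J(f_i) \le \mu_i\, |f_i|_p^2$ with $\mu_i \ge 0$, then the H\"older inequality gives
\begin{equation} \label{holder}
J\Big(\sum f_i\Big) \le \Big(\sum \mu_i^q\Big)^{1/q}\, \Big|\sum f_i\Big|_p^2.
\end{equation}
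Let $\mathcal E$ be the span of the $l$ eigenfunctions. Its elements satisfy $J(f) \le |\varrho|_q\, |f|_p^2$ and, with their gradients, decay like $e^{-b'|x|}$ for every $b' < 1$. Take a cutoff $\chi$ supported in $B_{R/2}$, equal to $1$ on $B_{R/2-1}$, with $|\nabla \chi| \le 2$, and set $e_y = (\chi U)(\cdot - y)$. For large $R$, \eqref{avg} gives
\begin{gather*}
E(\chi f) \le |\varrho|_q + C e^{-bR}, \quad f \in \mathcal E \setminus \{0\},\\
E(e_y) \le \Lambda - c\, e^{-a|y|} + C e^{-bR}, \quad |y| \ge R.
\end{gather*}
Since $a < b$, the first claim follows from \eqref{holder} on the space $\chi \mathcal E \oplus \R e_y$ with $|y| = R$.

For the second, fix $y_0$ with $|y_0| = 2R$. For $(\xi,t) \in S^N \subset \R^N \times \R$ and $\omega = \xi/|\xi|$, let
\[
e(\xi,t) = \begin{cases}
(1/2 + t)\, e_{R\omega} - (1/2 - t)\, e_{-R\omega}, & |t| \le 1/2\\
(2 - 2t)\, e_{R\omega} + (2t - 1)\, e_{y_0}, & 1/2 \le t \le 1.
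\end{cases}
\]
This extends to an odd continuous map on $S^N$ without zeros, and then $1$-homogeneously to $\R^{N+1}$. Normalizing $\chi f + e(\xi,t)$ on the unit sphere of $\mathcal E \times \R^{N+1}$ gives a map in $\Gamma_{l+N+1}$. Each of its values combines $\chi f$ and two bumps, all with disjoint supports, and one of the bumps is centered on $|y| = R$. So \eqref{holder} gives the claim for large $R$.
\end{proof}

The following lemma moves minimax sets away from the solutions of one sign. It rests on the convexity of $J$ as a function of $u^2$ (see Benguria, Brezis, and Lieb \cite{BBL}). We denote the genus by $i(\cdot)$.

\begin{lemma} \label{surgery}
Let $\lambda_1 > 0$, and let $A_k \subset \M$ be compact symmetric sets with $i(A_k) \ge 2$ and $\max_{A_k} J \to \lambda$. Then there are odd continuous maps $\pi_k : A_k \to \M$ such that $\limsup \max J \circ \pi_k \le \lambda$ and no sequence $v_k \in \pi_k(A_k)$ accumulates at a function $v$ of one sign with $J(v) = \lambda$.
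\end{lemma}

\begin{proof}
Here $\sqrt J$ is an equivalent norm, so
\[
\zeta(u) = \frac{I(u^+)}{J(u^+)} - \frac{I(u^-)}{J(u^-)} \qquad (\text{with } 0/0 = 0)
\]
is continuous and odd on $\M$. It therefore has a zero on $A_k$. At any zero, $u$ is nodal and $J(u^\pm) = J(u)\, I(u^\pm)$, so $E(u^+)^q + E(u^-)^q = J(u)^q$. Let $\ell_k = \max_{A_k} J + 1/k$. Then $2\lambda_1^q < \ell_k^q$, and by compactness there is a $\theta > 0$ such that each $u \in A_k$ with $|\zeta(u)| \le 2\theta$ is nodal and has $E(u^+)^q + E(u^-)^q < \ell_k^q$. For $t = \zeta(u)/\theta \ge 0$, let $\pi_k(u)$ be the normalization of
\[
\begin{cases}
u^+ - (1-t)\, u^-, & 0 \le t \le 1\\
\big((2-t)^2\, (u^+)^2 + (t-1)^2\, w_1^2\big)^{1/2}, & 1 \le t \le 2\\
w_1, & t \ge 2,
\end{cases}
\]
and extend $\pi_k$ as an odd map. It is continuous.

Recall that $|\nabla (f_1^2 + f_2^2)^{1/2}|^2 \le |\nabla f_1|^2 + |\nabla f_2|^2$. Hence every $v \in \pi_k(A_k)$ satisfies $v^2 = f_1^2 + f_2^2$, where $f_1, f_2 \ge 0$, either $\{f_1,f_2\} = \{v^+,v^-\}$ or $f_2 \in \R w_1$, and
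\begin{equation} \label{two}
J(v) \le \mu_1\, |f_1|_p^2 + \mu_2\, |f_2|_p^2 \le \ell_k\, \big(I(f_1) + I(f_2)\big)^{2/p} \le \ell_k
\end{equation}
for some $\mu_1, \mu_2 \ge \lambda_1$ with $\mu_1^q + \mu_2^q < \ell_k^q$.

Suppose that such points converge to $v$ with $J(v) = \lambda$. Then \eqref{two} forces $I(f_1) + I(f_2) \to 1$. Since $\mu_1$ and $\mu_2$ stay away from $\lambda$, it also keeps both terms away from $0$. If $\{f_1,f_2\}$ are the positive and negative parts along a subsequence, then $v$ is nodal. Otherwise, along a subsequence, $f_2 \to \tau w_1$ with $\tau > 0$ and $f_1 \to f \ne 0$ in $L^p$, and
\[
\int_{\R^N} (f^2 + \tau^2 w_1^2)^{p/2} = 1 = \int_{\R^N} f^p + \tau^p\, w_1^p.
\]
This is impossible because $p > 2$ and $w_1 > 0$.
\end{proof}

In general $\Phi$ has only finitely many derivatives on $H^1$, but near a positive function it is analytic in a weighted space. Let $P \in L^\infty$, and let $Q \in H^1 \cap L^\infty$ be positive and continuous. Define Banach spaces $Y \subset H^{-1}$ and $X \subset H^1$ by the norms
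\[
\norm[Y]{f} = |f/Q^{p-1}|_\infty, \qquad \norm[X]{\phi} = \norm{\phi} + |\phi/Q|_\infty + \norm[Y]{-\Delta \phi + P \phi}.
\]
If $Q \in X$, then the binomial series shows that $I$ and the map $u \mapsto -\Delta u + Pu - |u|^{p-2}\, u \in Y$ are analytic on $\{\norm[X]{u - Q} < 1/2\}$. Their derivatives of each order are bounded there in terms of $\norm[X]{Q}$.

\begin{lemma} \label{weight}
There is a $\delta_0 = \delta_0(p) > 0$ with the following property. Suppose that $-\Delta Q + PQ = Q^{p-1}$, $P \ge 1/2$, and $Q \le \delta_0$ outside a ball $B$, and let $L_Q = -\Delta + P - (p-1)\, Q^{p-2}$. If $\phi \in H^1$ and $L_Q \phi \in Y$, then
\[
\norm[X]{\phi} \le C\, \big(\norm[Y]{L_Q \phi} + \norm{\phi}\big),
\]
where $C$ depends only on $N$, $p$, $|P|_\infty$, $|Q|_\infty$, $\inf_B Q$, and the radius of $B$.
\end{lemma}

\begin{proof}
Let $\sigma = (p-2)/2$ and $\Psi = Q - Q^{1+\sigma}$. Outside $B$ we have, weakly,
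\[
(-\Delta + P)\, Q^{1+\sigma} \le (1+\sigma)\, Q^{p-1+\sigma} - \sigma P\, Q^{1+\sigma},
\]
and therefore
\[
L_Q \Psi \ge Q^{p-1} \Big(\frac{\sigma}{2}\, Q^{-\sigma} - (p-2) - (1+\sigma)\, Q^\sigma\Big).
\]
For small $\delta_0$ we get $L_Q \Psi \ge Q^{p-1}$, $Q/2 \le \Psi \le Q$, and $P - (p-1)\, Q^{p-2} \ge 1/4$ outside $B$. Put $M = \norm[Y]{L_Q \phi} + \norm{\phi}$. Interior estimates give $|\phi| \le CM$ on $\overline B$, and the maximum principle then gives $|\phi| \le CM \Psi$ outside $B$. So $|\phi/Q|_\infty \le CM$, and the equation bounds $\norm[Y]{-\Delta \phi + P\phi}$.
\end{proof}

We use this to prove a weak form of the \L ojasiewicz-Simon inequality. The reduction is that of Simon \cite{Si}; see Feireisl and Simondon \cite{FS} for positive solutions on bounded domains.

\begin{lemma} \label{loj}
Let $\Phi'(u_0) = 0$. If $u_0$ is not nodal, or $u_0$ is nondegenerate, or $p$ is an even integer, then
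\begin{equation} \label{LS}
|\Phi(u) - \Phi(u_0)| \le C \norm{\Phi'(u)} \quad \text{for all } u \text{ near } u_0 \text{ in } H^1.
\end{equation}
\end{lemma}

\begin{proof}
First let $u_0 = 0$. Write $u = \phi_0 + \phi$ with $\phi_0$ in the kernel of $-\Delta + V$ and $\phi$ orthogonal to it. Then $\norm{\phi} \le C\, (\norm{\Phi'(u)} + |u|_p^{p-1})$, so
\[
I(u) = - \Phi'(u)\, \phi_0 + \int_{\R^N} |u|^{p-2}\, u\, \phi \le C \norm{\Phi'(u)} + C\, |u|_p^{2p-2}.
\]
The last term can be absorbed for small $u$. Now \eqref{LS} follows from $\Phi(u) = \Phi'(u)\, u/2 + I(u)/(2q)$.

Next let $u_0 \ne 0$. Choose $\varphi = (\varphi_1,\dots,\varphi_d)$ with $\varphi_i \in C_0^\infty$ so that $\phi \mapsto \int \phi\, \varphi$ is an isomorphism from $\ker \Phi''(u_0)$ onto $\R^d$. The $C^1$-map
\[
G(u,\alpha) = \Big(\Phi'(u) - \alpha \cdot \varphi,\ \int_{\R^N} (u - u_0)\, \varphi\Big)
\]
from $H^1 \times \R^d$ to $H^{-1} \times \R^d$ has a derivative at $(u_0,0)$ that is Fredholm of index $0$. Testing with the kernel shows that this derivative is injective. So $G$ is a local diffeomorphism. Let $(u(s),\alpha(s)) = G^{-1}(0,s)$ and $f(s) = \Phi(u(s))$, so that $\nabla f = \alpha$. For $u$ near $u_0$ and $s = \int (u - u_0)\, \varphi$,
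\[
\norm{u - u(s)} + |\nabla f(s)| \le C \norm{G(u,0) - (0,s)} = C \norm{\Phi'(u)}.
\]
It thus suffices to have $|f(s) - f(0)| \le C\, |\nabla f(s)|$ near $0$. This is trivial if $d = 0$, and follows from the gradient inequality of \L ojasiewicz \cite{Lo} if $f$ is analytic.

If $p$ is even, then $G$ is a polynomial map, so $f$ is analytic. If $u_0$ is not nodal, we may assume $u_0 > 0$ and take $P = V$, $Q = u_0$. Then $G : X \times \R^d \to Y \times \R^d$ is analytic near $(u_0,0)$, and its derivative is invertible in these spaces by Lemma \ref{weight}. So $f$ is again analytic.
\end{proof}

\section{Proof of Theorem \ref{T1}}

We will replace the Palais-Smale condition at the level $\lambda$ by a condition on exact solutions:
\begin{itemize}
\item[(C)] every sequence of critical points $v_k$ of $J|_\M$ with $J(v_k) \ge \lambda$ and $J(v_k) \to \lambda$ has a convergent subsequence.
\end{itemize}
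It implies that $K_\lambda$ is compact. The theorem will be deduced from the next two propositions.

\begin{proposition} \label{deform}
Let {\rm (C)} hold at $\lambda < \lambda_2^\infty$. For each $\delta > 0$ there is an $\eps > 0$ such that every compact symmetric set $A \subset \M$ with $\max_A J \le \lambda + \eps$ and $\dist(A,K_\lambda) \ge \delta$ has an odd continuous map into $\{v \in \M : J(v) < \lambda\}$.
\end{proposition}

\begin{proposition} \label{fail}
Let {\rm (C)} fail at $\lambda < \lambda_2^\infty$. Then $p$ is not an even integer, $S_\lambda$ contains a degenerate nodal function, and there is a noncompact sequence of nodal critical points $v_k$ with $J(v_k) \ge \lambda$ and $J(v_k) \to \lambda$.
\end{proposition}

The idea is to follow the escaping bump, in the spirit of the critical points at infinity of Bahri and Lions \cite{BL}. A bump at $y$ lowers the energy by an amount $g(y) \ge c\, e^{-a|y|}$, while its interaction with the rest of the function is only $O(e^{-b|y|})$. We will find level sets of $g$ on which $\nabla g$ also dominates this interaction, and use them as barriers for a descending flow.

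Fix a radial nonincreasing $\psi \in C_0^\infty(B_1)$, $\psi \not\equiv 0$. Let $\psi_y = \psi(\cdot - y)$ and
\[
H_y = \Big\{u \in H^1 : \int_{\R^N} u\, \nabla \psi_y = 0\Big\}, \qquad M_y(u) = - \int_{\R^N} u\, D^2 \psi_y.
\]
Then $U_y \in H_y$, and $M_y(U_y) = \int \nabla U \otimes \nabla \psi$ is a positive multiple of the identity. Let $\wt V = 1$ on $B_{R_0}$ and $\wt V = V$ elsewhere, and let $\wt \Phi$ be the corresponding functional. We take $R_0$ so large that $\eta := |\wt V - 1|_\infty$ satisfies $\eta < (1-b^2)/2$ and is small enough for the next lemma.

\begin{lemma} \label{bump}
For every $y \in \R^N$ there are $Q_y \in H_y$ and $\alpha_y \in \R^N$ with $\wt \Phi'(Q_y) = \alpha_y \cdot \nabla \psi_y$ and the following properties, where $g(y) = \Phi^\infty(U) - \wt \Phi(Q_y)$ and the positive constants do not depend on $y$.
\begin{enumerate}
\item If $u \in H_y$, $\norm{u - U_y} \le r_0$, and $\alpha \in \R^N$, then
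\[
\norm{u - Q_y} + |\alpha - \alpha_y| \le C\, \big\|\wt \Phi'(u) - \alpha \cdot \nabla \psi_y\big\|.
\]
\item $g$ is smooth, each of its derivatives is bounded, and $\nabla g(y) = M_y(Q_y)\, \alpha_y$.
\item $g(y) \to 0$ as $|y| \to \infty$, and $g(y) \ge c\, e^{-a|y|}$ for $|y| \ge R_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $G(u,\alpha,y) = \big(\wt \Phi'(u) - \alpha \cdot \nabla \psi_y,\, \int u\, \nabla \psi_y\big)$. If $\wt V \equiv 1$, then $G(U,0,0) = 0$, and the derivative in $(u,\alpha)$ at this point is Fredholm of index $0$. It is also injective. Indeed, testing $L\phi = \alpha \cdot \nabla \psi$ with $\nabla U$ gives $\alpha = 0$, and $H_0$ meets $\ker L$ only in $0$. The implicit function theorem, with $\wt V(\cdot + y) \in L^\infty$ as the parameter, now gives $Q_y$, $\alpha_y$, and a uniform bound for the inverse of the derivative. Since $G$ is affine in $\alpha$, it also gives (i) for all $\alpha$. Taking $u = U_y$ and $\alpha = 0$ in (i) shows that $\norm{Q_y - U_y} + |\alpha_y|$ is $O(\eta)$, and tends to $0$ as $|y| \to \infty$. In particular, $g(y) \to 0$.

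(ii) By elliptic estimates the $Q_y$ are bounded in $C^1$, so $|Q_y - U_y|_\infty$ is uniformly small for small $\eta$. Fix $R \ge 2$ with $U(R) \le \delta_0/2$. For small $\eta$, then, $Q_y \ge U(R)/2$ on $B_R(y)$ and $|Q_y| \le \delta_0$ elsewhere, and $Q_y > 0$ by the maximum principle. So Lemma \ref{weight} applies to $P = \wt V$ and $Q = Q_y$ with a constant independent of $y$.

View $G$ as a map from $X \times \R^N \times B_1(y)$ to $Y \times \R^N$. It is smooth near $(Q_y,\alpha_y,y)$, with bounds independent of $y$ on the derivatives of each order. By Lemma \ref{weight}, its derivative in $(u,\alpha)$ has a uniformly bounded inverse in these spaces as well. Hence $y' \mapsto Q_{y'} \in X$ is smooth near $y$, and its derivatives at $y$ are bounded independently of $y$. The same is then true of $g$. Differentiating $\int Q_y\, \nabla \psi_y = 0$ gives $\int \partial_{y_j} Q_y\, \partial_i \psi_y = - M_y(Q_y)_{ij}$, which yields the formula for $\nabla g$.

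(iii) The form of $L$ is positive definite on $\{\phi \in H_0 : \int U^{p-1} \phi = 0\}$. It is therefore coercive there, being a compact perturbation of $\norm{\cdot}^2$. Choose $t$ so that $\phi = t\, U_y - Q_y$ satisfies $\int U_y^{p-1} \phi = 0$. Then $\phi \in H_y$, so $\wt \Phi'(Q_y)\, \phi = 0$. As $|y| \to \infty$ we have $t \to 1$ and $\phi \to 0$, so $\wt \Phi''(Q_y + s\phi)$ is within $\eta + o(1)$ of the translate of $L$ for $s \in [0,1]$. Taylor's formula gives
\[
\wt \Phi(Q_y) \le \wt \Phi(t\, U_y) \le \Phi^\infty(U) - \frac{t^2}{2} \int_{\R^N} (1 - \wt V)\, U_y^2.
\]
The last integral is $\int W U_y^2 + O(e^{-2|y|})$, so \eqref{avg} completes the proof.
\end{proof}

Fix $b_1 \in (a,b)$.

\begin{lemma} \label{sard}
There are intervals $T = [t_1,t_2]$, with $0 < t_1 < t_2$ and $t_2$ arbitrarily small, such that $|\nabla g(y)| > e^{-b_1|y|}$ whenever $|y| \ge R_1$ and $g(y) \in T$.
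\end{lemma}

\begin{proof}
We use the following case of the quantitative Sard theorem of Yomdin \cite{Yo}. If $j > N$, $f$ is a function on a unit ball of $\R^N$ with $\norm[C^j]{f} \le M$, and $0 < \gamma \le 1$, then $f(\{|\nabla f| \le \gamma\})$ has measure at most $C(N,j,M)\, \gamma^{1-N/j}$.

Let $\Sigma = \{y : |y| \ge R_1,\ |\nabla g(y)| \le e^{-b_1|y|}\}$ and $b_2 \in (a,b_1)$. Take $j$ with $b_1 (1 - N/j) > b_2$ and sum over a covering by unit balls. This shows that $g(\Sigma \setminus B_r)$ has measure $O(e^{-b_2 r})$. On $\Sigma \cap B_r$ we have $g \ge c\, e^{-ar}$. So for large $r$ some $t \in (0,c\, e^{-ar})$ lies outside $g(\Sigma)$. Since $\Sigma \cap \{g \ge t/2\}$ is compact, an interval around $t$ does too.
\end{proof}

The next lemma separates the bump from the rest of a function, with errors of the size of their interaction.

\begin{lemma} \label{split}
Let $u_k = u_0 + U_{y_k} + o(1)$ in $H^1$, where $\Phi'(u_0) = 0$ and $|y_k| \to \infty$. Suppose that $u_k \in H_{y_k}$ and $\Phi'(u_k) = \alpha_k \cdot \nabla \psi_{y_k}$. Then there are $f_k \to u_0$ in $H^1$ such that
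\begin{enumerate}
\item $\norm{\Phi'(f_k)} = O(e^{-b|y_k|})$,
\item $\Phi(u_k) = \Phi(f_k) + \Phi^\infty(U) - g(y_k) + O(e^{-b|y_k|})$,
\item $M_{y_k}(u_k)\, \alpha_k = \nabla g(y_k) + O(e^{-b|y_k|})$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $k$ and write $\epsilon = e^{-b|y|}$. The vectors $\alpha$ are bounded, so the functions $u$ are bounded in $C^1$, and $u - u_0 - U_y \to 0$ uniformly. Choose $\delta > 0$ with $1 - \eta - (p-1)\, \delta^{p-2} \ge b^2$. Then choose $R > \max\{R_0,1\}$ such that, for large $k$, $|u| \le \delta$ on $\Omega = \R^N \setminus (B_R(0) \cup B_R(y))$. On $\Omega$, $u$ solves
\begin{equation} \label{trunc}
- \Delta f + \wt V f = \min\{|f|,\delta\}^{p-2}\, f.
\end{equation}
The functional of \eqref{trunc} is strictly convex and coercive. So there is a unique $f \in H^1$ that equals $u$ on $B_R(0)$ and solves \eqref{trunc} outside this ball. Define $\wt f$ in the same way with $B_R(y)$.

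The difference of two solutions of \eqref{trunc}, one of which may be $0$, solves a linear equation with potential at least $b^2$. Both $e^{-b|x|}$ and $e^{-b|x-y|}$ are supersolutions of such equations. By comparison, $|f| \le \delta$ and $|\wt f| \le \delta$ outside the respective balls, so the truncation is inactive, and on $\R^N$,
\begin{equation} \label{point}
|f| + |u - \wt f| \le C\, e^{-b|x|}, \qquad |\wt f| + |u - f| \le C\, e^{-b|x-y|}.
\end{equation}

The distribution $\Phi'(f)$ is supported on $\partial B_R(0)$, and $\Phi'(u)$ vanishes near this sphere. Hence $\norm{\Phi'(f)} \le C \norm[H^1(B_{R+1})]{u - f}$. The function $u - f$ vanishes on $B_R$ and solves a linear equation on $B_{R+2} \setminus \overline B_R$, so this norm is $O(\epsilon)$ by the Caccioppoli inequality and \eqref{point}. This proves (i). The same argument gives
\begin{equation} \label{outer}
\big\|\wt \Phi'(\wt f) - \alpha \cdot \nabla \psi_y\big\| = O(\epsilon).
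\end{equation}

By \eqref{point} and dominated convergence, $f \to u_0$ and $\wt f(\cdot + y) \to U$ in $L^2 \cap L^p$. Note that $\wt f \in H_y$. Testing (i) with $f$ and \eqref{outer} with $\wt f$ shows that the $H^1$-norms converge, so both limits hold in $H^1$. Lemma \ref{bump}(i) and \eqref{outer} now give
\[
\|\wt f - Q_y\| + |\alpha - \alpha_y| = O(\epsilon).
\]
Since $M_y(u) = M_y(\wt f)$, this proves (iii).

On the half-space $|x| \le |x-y|$, \eqref{point} gives
\[
\big||u|^p - |f|^p - |\wt f|^p\big| \le C\, e^{-(p-1)b|x|}\, e^{-b|x-y|} \le C\, \epsilon\, e^{-(p-2)b|x|},
\]
and a symmetric bound holds on the other half-space. Thus $I(u) = I(f) + I(Q_y) + O(\epsilon)$. Testing the three equations with $u$, $f$, and $Q_y$ gives $I(u) = 2q\, \Phi(u)$, $I(f) = 2q\, \Phi(f) + O(\epsilon)$, and $I(Q_y) = 2q\, \wt \Phi(Q_y)$. This proves (ii).
\end{proof}

Now fix $\lambda \in [\Lambda,\lambda_2^\infty)$. Let $\U_\rho$ be the set of $v \in \M$ such that
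\[
\big\|v - \lambda^{-1/(p-2)}\, (u_0 \pm U_z)\big\| < \rho \quad \text{for some } u_0 \in S_\lambda \text{ and } |z| > 1/\rho,
\]
and write $\U = \U_{4\rho}$. The elements of the compact set $S_\lambda$ are uniformly small in $L^2(B_2(z))$ for large $|z|$, and $M_z(U_z)$ is invertible. So, by the implicit function theorem, there is an $r > 0$ such that for small $\rho$ and $v \in \U$ there is exactly one $y = \beta(v) \in B_r(z)$ with $v \in H_y$.

As $\rho \to 0$ we have $\beta(v) - z \to 0$ and $J(v) \to \lambda$ uniformly on $\U$, and the difference of two admissible points $z$ for the same $v$ tends to $0$. Hence, for small $\rho$, $\beta : \U \to \R^N$ is well defined, even, and smooth, with
\[
\beta'(v)\, \phi = - M_y(v)^{-1} \int_{\R^N} \phi\, \nabla \psi_y.
\]
Moreover, $|\beta| \ge R_1$ on $\U$ and $\sup_\U J < \lambda_2^\infty$.

Gradients will be taken on the $C^2$-manifold $\M$. Since $\beta'(v)\, v = 0$, the vectors $\nabla \beta_1(v),\dots,\nabla \beta_N(v)$ are linearly independent. Let $\xi \in \R^N$, $y = \beta(v)$, and $s = J(v)^{1/(p-2)}$. The functional on the tangent space represented by $\nabla J(v) - \xi \cdot \nabla \beta(v)$, extended by $0$ on $v$, equals
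\begin{equation} \label{conv}
\frac2s\, \big(\Phi'(\bar v) - \alpha \cdot \nabla \psi_y\big), \quad \text{where } M_y(\bar v)\, \alpha = - \frac{s^2}{2}\, \xi.
\end{equation}

\begin{lemma} \label{fiber}
Let $\rho$ be small, $v_k \in \U$, $y_k = \beta(v_k)$, and $\nabla J(v_k) - \xi_k \cdot \nabla \beta(v_k) \to 0$ for some $\xi_k \in \R^N$.
\begin{enumerate}
\item If $y_k$ is bounded, then $v_k$ has a convergent subsequence.
\item If $|y_k| \to \infty$, then along a subsequence $\nabla J(v_k) \to 0$ and $\bar v_k = u_0 \pm U_{y_k} + o(1)$ with $\Phi'(u_0) = 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{conv}, $u_k = \bar v_k$ satisfies $\Phi'(u_k) = \alpha_k \cdot \nabla \psi_{y_k} + o(1)$. The $\alpha_k$ are bounded, and we may assume that $\alpha_k \to \alpha$.

(i) Along a subsequence $u_k \rightharpoonup u$ and $\Phi'(u_k)\, (u_k - u) \to 0$. The Brezis-Lieb lemma gives $\norm{u_k - u}^2 = I(u_k - u) + o(1)$. The $u_k$ lie close to a compact set, so $\limsup \norm{u_k - u}$ is as small as we wish for small $\rho$. The Sobolev inequality then forces $u_k \to u$.

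(ii) Up to a sign, $u_k(\cdot + y_k)$ has a weak limit $u \in H_0$ close to $U$, with $(\Phi^\infty)'(u) = \alpha \cdot \nabla \psi$. The estimate in Lemma \ref{bump}(i), applied with $\wt V \equiv 1$, gives $u = U$ and $\alpha = 0$. So $v_k$ is a Palais-Smale sequence, and Lemma \ref{PS} gives the rest.
\end{proof}

\begin{proof}[Proof of Proposition \ref{deform}]
If $S_\lambda$ is empty, the Palais-Smale condition holds and the statement is standard. Otherwise, by (C), we can fix $\rho < 1$ so small that $\U$ contains no critical point with $J \ge \lambda$. We may assume that $\delta < \rho$. Then the $\delta$-neighborhood $N_\delta$ of $K_\lambda$ is disjoint from $\U_{3\rho}$.

By Lemmas \ref{PS} and \ref{fiber}(ii), there is a $\sigma > 0$ such that on
\[
D = \{v \in \M : \lambda \le J(v) \le \lambda + \sigma\} \setminus (\U_\rho \cup N_{\delta/2})
\]
we have $\norm{\nabla J} \ge \sigma$, and also
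\begin{equation} \label{shell}
\norm{\nabla J(v) - \xi \cdot \nabla \beta(v)} \ge \sigma \quad \text{if } v \in D \cap \U,\ |\beta(v)| \ge 1/\sigma,\ \xi \in \R^N.
\end{equation}
We take $\eps = \sigma \delta/4$.

Let $h = g \circ \beta$, a positive function on $\U$, and let $T$ be an interval from Lemma \ref{sard}. We claim that if $t_2$ is small, then
\begin{equation} \label{barrier}
\nabla J(v) \ne \theta\, \nabla h(v) \quad \text{whenever } v \in \U,\ h(v) \in T,\ \theta \ge 0.
\end{equation}
Otherwise there are $v_k$ with $\nabla J(v_k) = \theta_k\, \nabla h(v_k)$, $\theta_k \ge 0$, $|y_k| \to \infty$, and $|\nabla g(y_k)| > e^{-b_1|y_k|}$, where $y_k = \beta(v_k)$. By \eqref{conv} and Lemma \ref{fiber}(ii), we may apply Lemma \ref{split} to a subsequence of $\bar v_k$ or $-\bar v_k$, and
\[
M_{y_k}(\bar v_k)\, \alpha_k = - \theta_k'\, \nabla g(y_k) \quad \text{with } \theta_k' \ge 0.
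\]
Part (iii) of that lemma gives $(1 + \theta_k')\, |\nabla g(y_k)| = O(e^{-b|y_k|})$. This contradicts $b_1 < b$.

Now let $A$ be given. Since $A$ is compact, $\beta$ is bounded on $A \cap \U$, so $h$ has a positive lower bound there. Fix $T$ below this bound, and so close to $0$ that \eqref{barrier} holds and that $h \in T$ implies $|\beta| \ge 1/\sigma$. Let $T'$ be a nondegenerate closed interval in the interior of $T$. Take an even, locally Lipschitz function $\chi : \M \to [0,1]$ that equals $1$ on $\U_{2\rho} \cap h^{-1}(T')$ and vanishes outside $\U_{3\rho} \cap h^{-1}(T)$. Since $\nabla h \ne 0$ on $h^{-1}(T)$,
\[
Z = \nabla J - \chi\, \frac{(\nabla J,\nabla h)^+}{\norm{\nabla h}^2}\, \nabla h
\]
is an odd, locally Lipschitz vector field on $\M$. Splitting $\nabla J$ along $\nabla h$ and its orthogonal complement, we see that
\[
\norm{Z} \le \norm{\nabla J}, \qquad (Z,\nabla J) \ge \norm{Z}^2, \qquad (Z,\nabla h) \le 0 \text{ where } \chi = 1.
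\]
So the flow $\dot v = - Z(v)$ exists for all positive times and does not increase $J$.

By \eqref{shell}, $\norm{Z} \ge \sigma$ on $D$. On $D' = \{v \in \U_\rho : h(v) \ge t_1,\ J(v) \ge \lambda\}$ the map $\beta$ is bounded, and we have $\norm{Z} \ge \sigma'$ for some $\sigma' > 0$. If not, Lemma \ref{fiber}(i) would give a zero of $Z$ in $\U$ with $J \ge \lambda$. Such a zero is a critical point or violates \eqref{barrier}, and both have been excluded.

Consider a trajectory that starts in $A$, on a time interval $[0,\tau]$ on which $J \ge \lambda$. Its part in $D$ has length at most $\eps/\sigma = \delta/4$, so it never reaches $N_{\delta/2}$. Its part outside $\U_\rho$ therefore has length less than $\rho$. So if it meets $\U_\rho$, it lies entirely in $\U_{2\rho}$. In that case $h$ starts above $T$ and cannot decrease while it is in $T'$, so $h \ge t_1$ throughout. Thus the trajectory stays in $D \cup D'$, and $\tau \le \eps/\min\{\sigma,\sigma'\}^2$. The flow at any later time is the required map.
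\end{proof}

\begin{proof}[Proof of Proposition \ref{fail}]
Let $v_k$ violate (C). By Lemma \ref{PS}, after passing to a subsequence and changing signs, $\bar v_k = u_0 + U_{y_k} + o(1)$ with $u_0 \in S_\lambda$. We may take $y_k = \beta(v_k)$, and then Lemma \ref{split} applies with $\alpha_k = 0$. Since
\[
\Phi(\bar v_k) \ge \frac{\lambda^q}{2q} = \Phi(u_0) + \Phi^\infty(U),
\]
it gives $f_k \to u_0$ with
\[
\Phi(f_k) - \Phi(u_0) \ge c\, e^{-a|y_k|} - C\, e^{-b|y_k|}, \qquad \norm{\Phi'(f_k)} \le C\, e^{-b|y_k|}.
\]
So \eqref{LS} fails at $u_0$. By Lemma \ref{loj}, $u_0$ is nodal and degenerate, and $p$ is not even. Finally, $v_k$ is nodal for large $k$ because $\bar v_k \rightharpoonup u_0$.
\end{proof}

\begin{lemma} \label{nodal}
Let $\mathcal F$ be a family of compact symmetric subsets of $\M$ of genus at least $2$ that is stable under odd continuous maps into $\M$. If $\lambda = \inf_{A \in \mathcal F} \max_A J < \lambda_2^\infty$ and {\rm (C)} holds at $\lambda$, then $K_\lambda$ contains a nodal function.
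\end{lemma}

\begin{proof}
By Proposition \ref{deform}, $K_\lambda \ne \emptyset$. Suppose that none of its elements is nodal. If $\lambda_1 > 0$, Lemma \ref{surgery} gives sets in $\mathcal F$ that stay a fixed distance from the compact set $K_\lambda$ and on which $\max J \to \lambda$. Proposition \ref{deform} then contradicts the definition of $\lambda$.

Let $\lambda_1 \le 0$, and take a positive $v \in K_\lambda$. It is the ground state of $-\Delta + V - \lambda v^{p-2}$, so $J(u) \ge \lambda \int v^{p-2}\, u^2$, with equality only for $u \in \R v$. The choice $u = w_1$ gives $\lambda \le 0$. By the H\"older inequality, $J \ge \lambda$ on $\M$, with equality only at $\pm v$. Proposition \ref{deform}, applied to sets $\{\pm u\}$, now shows that $\{J \le \lambda + \eps\}$ lies in two small disjoint balls around $\pm v$ for small $\eps$. So it contains no member of $\mathcal F$, a contradiction.
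\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Lemma \ref{upper} with $\varrho = 0$ gives $\lambda_{n+N+1} < \lambda_2^\infty$. If (C) holds at $\lambda_m$, then Lemma \ref{nodal} with $\mathcal F = \{\gamma(S^{m-1}) : \gamma \in \Gamma_m\}$ gives a nodal solution at this level. If (C) fails, then (ii) follows from Proposition \ref{fail}.

It remains to show that (C) cannot fail in the cases (a)--(d). If it does, then $p$ is not even and there is a degenerate nodal $u_0 \in S_{\lambda_m}$. Its normalization solves \eqref{eq} with the eigenvalue $\mu = I(u_0)^{1/q} \in (0,\Lambda)$. This excludes (c) and (d). On the span of $u_0^+$ and $u_0^-$ we have $E \le \mu$ by \eqref{holder}, so $\lambda_2 \le \mu < \Lambda$, which excludes (b). Note that \eqref{small} implies (b), since $\lambda_2 \ge \lambda_2^\infty - |W|_q$.

For (a), let $\varrho = |u_0|^{p-2}$, so that $|\varrho|_q = \mu$. The operator $-\Delta + V - \varrho$ has the eigenvalue $0$ with the nodal eigenfunction $u_0$, so $l \ge 2$ in Lemma \ref{upper}. By unique continuation, $\varrho > 0$ on a dense set. Hence this operator is negative definite on the span of the first $n$ eigenfunctions of $-\Delta + V$, and $l \ge n+1$. Lemma \ref{upper} gives $\lambda_{l+1} < (\mu^q + \Lambda^q)^{1/q} = \lambda_m$. So $m > l+1 \ge \max\{3,n+2\}$.
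\end{proof}

\begin{remark} \label{generic}
Let $B$ be a ball. For a residual set of $\varphi \in C(\overline B)$, extended by zero, the potential $V + \varphi$ satisfies (d), and it still satisfies \eqref{decay}. To see this, consider the $C^1$-map $(u,\varphi) \mapsto -\Delta u + (V + \varphi)\, u - |u|^{p-2}\, u$ for $u \ne 0$. Its derivative in $u$ is Fredholm of index $0$. At a zero of the map, a function $\phi$ that annihilates the range of the full derivative solves the linearized equation and has $u\phi = 0$ on $B$. So $\phi = 0$ by unique continuation. Thus $0$ is a regular value, and the claim follows from the transversality theorem, as in Saut and Temam \cite{ST}.
\end{remark}

\section{Proofs of Theorems \ref{T2} and \ref{T3}}

\begin{proof}[Proof of Theorem \ref{T2}]
We may assume that there are only finitely many nodal solutions on $\M$ with $0 < \lambda < \lambda_2^\infty$. Then (C) holds at every level in this interval by Proposition \ref{fail}. Let $\wt \lambda_m \le \lambda_m$ be the infimum of $\max_A J$ over the compact symmetric sets $A \subset \M$ with $i(A) \ge m$. A set of genus greater than $n$ meets the positive spectral subspace of $-\Delta + V$, where $J$ is coercive. Hence
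\[
0 < \wt \lambda_{n+1} \le \dots \le \wt \lambda_{n+N+1} < \lambda_2^\infty.
\]
By Lemma \ref{nodal}, each of these levels with index at least $2$ carries a nodal solution, and $\wt \lambda_1 = \lambda_1$ carries $w_1$.

It remains to see that the levels are distinct. Suppose that $\wt \lambda_m = \wt \lambda_{m+1} = \lambda$. The set $K_\lambda$ consists of a compact set of positive functions, its negative, and finitely many nodal pairs. So it has a closed $\delta$-neighborhood of genus $1$. Take $\eps$ from Proposition \ref{deform}, and $A$ with $i(A) \ge m+1$ and $\max_A J \le \lambda + \eps$. The set $\{v \in A : \dist(v,K_\lambda) \ge \delta\}$ has genus at least $m$, and it has an odd continuous map into $\{J < \lambda\}$. This contradicts $\wt \lambda_m = \lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) Suppose that there are solutions $v \in \M$ with $\lambda = \lambda_2$ along a sequence $\eps \to 0$, and let $u = \bar v$. We have $\lambda_1 \to \Lambda$, $\lambda_2 \to \lambda_2^\infty$, and
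\begin{equation} \label{levels}
\lambda_1 \le \Lambda - c\, \eps, \qquad \lambda_2^q \le \lambda_1^q + \Lambda^q,
\end{equation}
the latter by \cite[Section 2]{PT}. The functions $u$ form a Palais-Smale sequence for $\Phi^\infty$ with $I(u) \to 2\Lambda^q$. So along a subsequence $u = \pm U_z \pm U_y + o(1)$, in $H^1$ and uniformly, with $|y - z| \to \infty$.

Since $V$ is radially increasing, a positive solution is radial and decreasing by the method of moving planes (see Li and Ni \cite{LN}), and cannot have this form. So $u$ is nodal. As $J(u^\pm) = I(u^\pm)$, both $|u^\pm|_p$ are bounded away from $0$. We may therefore assume that $u = U_z - U_y + o(1)$ and $|y| \ge |z|$. Comparison for the subsolutions $u^\pm$ gives, for every $b' < 1$,
\[
u^+ \le C\, e^{-b'|x-z|}, \qquad u^- \le C\, e^{-b'|x-y|}.
\]
Moreover, $E(u^+)^q + E(u^-)^q = \lambda_2^q$. If $|z| \to \infty$ along a subsequence, then $E(u^\pm) \ge \Lambda - o(\eps)$, contrary to \eqref{levels}. So $z$ is bounded.

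The numbers $d_+ = E(u^+) - \lambda_1$ and $d_- = E^\infty(u^-) - \Lambda$ are nonnegative. By \eqref{levels} and $a > 1$,
\[
d_+ + d_- \le C \int_{\R^N} W\, (u^-)^2 \le C\, e^{-a_1|y|} \quad \text{for some } a_1 > 1.
\]
The functionals $E$ and $E^\infty$ have the infima $\lambda_1$ and $\Lambda$, and uniformly bounded second derivatives on balls of a fixed radius around $u^+$ and $u^-$. Hence $\norm{E'(u^+)}^2 \le C d_+$ and $\norm{(E^\infty)'(u^-)}^2 \le C d_-$. As $W \ge 0$, this gives
\[
(-\Delta + 1)\, u^\pm = f_\pm + r_\pm, \qquad f_\pm \ge c\, (u^\pm)^{p-1}, \quad \norm{r_\pm}^2 \le C\, e^{-a_1|y|}.
\]
Fix $a_2 \in (1,a_1)$. The fundamental solution of $-\Delta + 1$ is at least $c\, e^{-a_2|x|}$. So both functions $(-\Delta + 1)^{-1} f_\pm$ are at least $c\, e^{-a_2|y|/2}$ on $B_1(y/2)$. They differ from $u^\pm$ by $O(e^{-a_1|y|/2})$ in $L^2$, and at each point one of $u^\pm$ vanishes. Thus $e^{-a_2|y|} \le C\, e^{-a_1|y|}$, which is false for large $|y|$.

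(ii) Since $|\lambda_m - \lambda_m^\infty| \le |W|_q$, it suffices to show that $\lambda_{N+2}^\infty > \lambda_2^\infty$. Suppose that $\gamma \in \Gamma_{N+2}$ has $\max J^\infty \circ \gamma \le \lambda_2^\infty + \eps$. The set $A$ of points $u \in \gamma(S^{N+1})$ with $I(u^+) = I(u^-)$ is the zero set of an odd continuous function, so $i(A) \ge N+1$. For $u \in A$,
\[
J^\infty(u) = 2^{-2/p}\, \big(E^\infty(u^+) + E^\infty(u^-)\big),
\]
so $E^\infty(u^\pm) \le \Lambda + 2\eps$. For small $\eps$, concentration compactness \cite{Li} shows that the normalizations of $u^\pm$ are close to translates of $U/|U|_p$. Their centers $\beta(u^\pm)$ are then defined as in Section 3 and depend continuously on $u$. They are distinct because $u^+ u^- = 0$. So $u \mapsto \beta(u^+) - \beta(u^-)$ is an odd continuous map $A \to \R^N \setminus \{0\}$, contradicting $i(A) \ge N+1$.
\end{proof}

The following questions are not settled by our method.
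\begin{enumerate}
\item Is there a potential for which some $\lambda_m < \lambda_2^\infty$ is not an eigenvalue, although \eqref{decay} holds? By the proof of Theorem \ref{T1}, this would require $m \ge 4$ and a nodal solution at which \eqref{LS} fails.
\item Does \eqref{decay} alone make the levels $\lambda_m \ge \lambda_2^\infty$ critical? At these levels two bumps of opposite signs can escape together, and $W$ need not dominate their repulsion.
\item Does Theorem \ref{T1} hold at the endpoint $a = \sqrt{V^\infty}$?
\end{enumerate}

\end{document}
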